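\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, a4wide, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title{The optimal rate of $p$-adic equidistribution for torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:} Let $F$ be a nonzero Laurent polynomial over $\Cp$. We prove that the average of $\log|F|_p$ over the Galois orbit of a torsion point $\zeta\in\Gm^n$ differs from the logarithm of the Gauss norm of $F$ by $O(1/\delta(\zeta))$, where $\delta(\zeta)$ is the length of the shortest multiplicative relation satisfied by $\zeta$. This rate is optimal, and we determine the polynomials for which it is attained. We also prove an estimate which is uniform in $F$ and whose order of magnitude is best possible.

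\section{Introduction}
Let $p$ be a prime, let $\Cp$ be the completion of an algebraic closure of $\Q_p$, and let $k=\overline{\mathbb F}_p$ be its residue field. For a torsion point $\zeta\in\Gm^n$ over either field we put
$$\delta(\zeta)=\min\{|u|:u\in\Z^n\setminus\{0\},\ \zeta^u=1\},$$
where $|\cdot|$ is the maximum norm. Let $F\in\Cp[X_1^{\pm1},\dots,X_n^{\pm1}]\setminus\{0\}$ have Gauss norm $|F|_p$. A theorem of Tate and Voloch \cite[Theorem 2]{TV} says that
$$c(F)=\sup\{\log|F|_p-\log|F(\zeta)|_p:\zeta\text{ torsion},\ F(\zeta)\ne0\}$$
is finite. Write $G_\zeta=\mathrm{Gal}(\Q(\zeta)/\Q)$. If $\Sigma\subseteq G_\zeta$ is nonempty and $F(\sigma(\zeta))\ne0$ for all $\sigma\in\Sigma$, we define
$$\Delta(F,\zeta,\Sigma)=\log|F|_p-\frac1{\#\Sigma}\sum_{\sigma\in\Sigma}\log|F(\sigma(\zeta))|_p\ \ge0,\qquad \Delta(F,\zeta)=\Delta(F,\zeta,G_\zeta).$$
The non-vanishing is assumed whenever we write $\Delta$. By Laurent's theorem \cite{Lau} it is automatic once $\delta(\zeta)$ is large in terms of $F$.

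The convergence of $\Delta(F,\zeta)$ to zero is the $p$-adic counterpart of a theorem of Dimitrov and Habegger \cite{DH}. It is used in the study of Ih's Conjecture \cite{Sch} and of heights of complete intersections \cite{GS}. An analogue for abelian varieties is treated in \cite{dJLS}. To our knowledge the best rate so far is the main theorem of Schefer \cite{Sch}.

\begin{theorem}[Schefer]\label{thm:Sch}
There are $C,\kappa>0$, depending only on $n$, with the following property. If $F$ is a nonzero polynomial, $G<G_\zeta$ is a subgroup of conductor $f_G$ and $\delta(\zeta)\ge C\deg(F)^C$, then
$$\Delta(F,\zeta,G)\ll_n\frac{\deg(F)\,[G_\zeta:G]^2f_G^{1/2}\,(1+c(F))}{\delta(\zeta)^{\kappa}}.$$
\end{theorem}

For $n\ge2$ the proof produces a very small $\kappa$. Our main result gives the optimal exponent $\kappa=1$ in every dimension, with no logarithmic loss.

\begin{theorem}\label{thm:main}
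For every $F\in\Cp[X_1^{\pm1},\dots,X_n^{\pm1}]\setminus\{0\}$ there is $C(F)>0$ such that
$$\Delta(F,\zeta,\Sigma)\le\frac{\#G_\zeta}{\#\Sigma}\cdot\frac{C(F)}{\delta(\zeta)}$$
for all torsion points $\zeta$ and all $\Sigma$ as above. In particular $\Delta(F,\zeta)=O_F(1/\delta(\zeta))$.
\end{theorem}

For example, if $F$ has coefficients in $\Z$, not all divisible by $p$, then the exponent of $p$ in the norm of $F(\zeta)\neq0$ is $O([\Q(\zeta):\Q]/\delta(\zeta))$.

We can say exactly when this rate is attained. For an integer matrix $A$, let $W^A$ denote the image of a set $W$ under the monomial map $x\mapsto x^A$. Integers are identified with scalar matrices.

\begin{definition}\label{def:sym}
An irreducible hypersurface $V\subset\Gm^n(k)$ is \emph{symmetric} if $V\subseteq\pi^{-1}(W)$ for a surjective homomorphism $\pi:\Gm^n\to\Gm^r$, $r\ge1$, and an irreducible hypersurface $W\subset\Gm^r(k)$ as follows. The Newton polytope of $W$ has dimension $r$, and $W^q=W^\theta$ for a power $q>1$ of $p$ and some $\theta\in\mathrm{GL}_r(\Z)$ of finite order with $r$ distinct eigenvalues.
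\end{definition}

Cosets of subtori of codimension one are symmetric, with $r=1$. So is the line $X_1+X_2=1$, with $\theta$ exchanging the coordinates. A hypersurface is not symmetric if its Newton polytope has dimension at least two and no nontrivial affine symmetry.

\begin{theorem}\label{thm:gap}
There is $\gamma=\gamma(n)>0$ with the following property. Let $|F|_p=1$ and let $f$ be the reduction of $F$ to $k$.
\begin{enumerate}
\item If some component of $\{f=0\}$ is symmetric, then $0<\limsup_{\delta(\zeta)\to\infty}\delta(\zeta)\Delta(F,\zeta)<\infty$.
\item Otherwise $\Delta(F,\zeta)\ll_F\delta(\zeta)^{-1-\gamma}$.
\end{enumerate}
\end{theorem}

The constant in Theorem \ref{thm:Sch} depends only on $n$. In this uniform setting two logarithms are unavoidable, and we find the exact order of magnitude.

\begin{theorem}\label{thm:unif}
For all $p$, $F$, $\zeta$ and $\Sigma$ we have, with $\delta=\delta(\zeta)$,
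$$\Delta(F,\zeta,\Sigma)\ll_n\frac{\#G_\zeta}{\#\Sigma}\,\deg(F)\,\frac{(c(F)+\log2\delta)\log\log16\delta}{\delta}.$$
Conversely, fix $p$, $n$, integers $D,I_0\ge1$ and a rational multiple $c>\log p$ of $\log p$. There are triples $(F,\zeta,\Sigma)$ with $\delta$ arbitrarily large, $\deg(F)=D$, $c(F)=c$ and $\Sigma$ a subgroup of index $I_0$, for which the reverse inequality holds with a constant depending only on $p$.
\end{theorem}

Thus the conductor, the square of the index and the lower bound on $\delta(\zeta)$ all disappear from Theorem \ref{thm:Sch}. The hard part of this paper is to show that the factor $\log\log\delta$ also disappears when $F$ is fixed. This comes down to a counting problem in characteristic $p$. For $Z\subseteq\Gm^n(k)$ and $\eta\in\Gm^n(k)$ of order $N$, put
$$\rho(Z,\eta)=\frac1{\varphi(N)}\#\{a\in(\Z/N\Z)^*:\eta^a\in Z\}.$$

\begin{theorem}\label{thm:tame}
If $Z\subsetneq\Gm^n(k)$ is Zariski closed, then $\rho(Z,\eta)\ll_Z1/\delta(\eta)$ for all $\eta\in\Gm^n(k)$.
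\end{theorem}

We do not determine the best exponent in the second case of Theorem \ref{thm:gap}. Our results are $p$-adic and do not remove the archimedean hypothesis of being essentially atoral from the application to Ih's Conjecture in \cite{Sch}.

\paragraph{Overview of the proofs} Theorem \ref{thm:unif} is proved by cutting the group $\Gamma=\langle\zeta\rangle$ into cosets which lie on translates of a one-dimensional subtorus. Such subtori are also used in \cite{DH,Sch0,Sch}. On each coset we apply Schefer's univariate argument. Passing from $\Gamma$ to its generators costs a factor $N/\varphi(N)$, which is the source of $\log\log\delta$.

To avoid this loss in Theorem \ref{thm:tame}, we must understand the groups $\Gamma$ which have nearly the maximal number of points on a hypersurface $V$. Examples come from Frobenius; compare \cite{Sil,CGRW}. We show that there are essentially no others. We construct an auxiliary function on $V$ by Stepanov's method, which was applied to curves and multiplicative subgroups in large characteristic in \cite{GV,HBK,CZ}. If $\Gamma$ has many points on $V$, this function must vanish identically. Cochrane, Cochrane and Spencer \cite{CCS} also exploit identical vanishing, in their work on sumsets. We analyse the resulting relation by a Frobenius descent of the kind used by Derksen and Masser \cite{DM}. It shows that $\Gamma$ consists of $\mathbb F_q$-points of a twisted torus over which $V$ is defined, with $q\gg\delta$. Deligne's theorem then shows that $V$ contains no more than its share of generators.

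Finally, we handle the $p$-part of $\zeta$ through orders of vanishing modulo $p$, an idea from Iwasawa theory \cite{Mon}.

\paragraph{Organisation of the article} Section \ref{sec:not} fixes the notation and Section \ref{sec:uni} treats one variable. Section \ref{sec:multi} contains the upper bound in Theorem \ref{thm:unif} and the proofs of Theorems \ref{thm:tame} and \ref{thm:main}. In Section \ref{sec:opt} we prove the converse in Theorem \ref{thm:unif} and Theorem \ref{thm:gap}.

\section{Notation}\label{sec:not}
Exponent vectors are columns. For an integer matrix $A$ with columns $A_j$ we write $x^A=(x^{A_j})_j$, so that $(x^A)^B=x^{AB}$. The support and the Newton polytope of a Laurent polynomial $F$ are $\Supp(F)$ and $\Pi(F)$. Its degree is the least total degree of a polynomial which is a monomial multiple of $F$. A \emph{subsum} of $F$ is obtained by deleting some terms. The Newton polytope $\Pi(V)$ of an irreducible hypersurface is defined up to translation. Between polytopes, $\equiv$ means equality up to translation.

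The letter $K$ stands for $\Cp$, or for $k$ with the trivial absolute value. We put $v=-\log|\cdot|$ and $v_c=\min\{v,c\}$ for $c\ge0$. On polynomials, $v$ refers to the Gauss norm. If $\zeta$ has order $N$, then $\Av_a$ is the average over $a\in(\Z/N\Z)^*$, so $\zeta^a$ runs over the conjugates of $\zeta$. We use the standard bounds $N/\varphi(N)\ll\log\log16N$ and $2^{\omega(N)}\ll_\epsilon N^\epsilon$, where $\omega(N)$ counts the prime divisors of $N$.

The lattice $\Lambda_\zeta=\{u\in\Z^n:\zeta^u=1\}$ has index $N$. Its successive minima are $\delta(\zeta)=\lambda_1(\zeta)\le\dots\le\lambda_n(\zeta)$. By Minkowski's second theorem, a lattice $\Lambda\subseteq\Z^n$ of rank $r$ with minima $\lambda_i$ has a \emph{reduced} basis $b_1,\dots,b_r$, which satisfies
\begin{equation}\label{eq:red}
|b_i|\ll_n\lambda_i,\qquad\Big|\sum_i\alpha_ib_i\Big|\gg_n\max_i|\alpha_i|\lambda_i\quad(\alpha\in\mathbb R^r),\qquad\det\Lambda\asymp_n\lambda_1\cdots\lambda_r.
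\end{equation}

Let $\pi:\Gm^n\to\Gm^r$ be a surjective homomorphism, $r\ge1$. Then $\pi(\zeta^a)$ is uniformly distributed over the conjugates of $\pi(\zeta)$, and
\begin{equation}\label{eq:funct}
\delta(\pi(\zeta))\gg_\pi\delta(\zeta),\qquad\text{while }\lambda_i(\pi(\zeta))\asymp_\pi\lambda_i(\zeta)\text{ if }r=n.
\end{equation}
We apply this in particular to $\pi(x)=x^A$, where the columns of $A$ are a basis of the lattice generated by the differences of elements of $\Supp(F)$. Then $F$ is a monomial times the pullback of a Laurent polynomial in $\dim\Pi(F)$ variables.

\section{Univariate case}\label{sec:uni}
The following lemma is a truncated form of an argument in \cite[Section 3]{Sch}.

\begin{lemma}\label{lem:uni}
Let $c\ge0$, let $M\ge1$ be an integer which is nonzero in $K$, and let $G\in K[T^{\pm1}]\setminus\{0\}$ satisfy $v(G)\ge0$. Then
$$\sum_{t^M=1}\big(v_c(G(t))-v_c(G)\big)\le\deg(G)(c+\log M).$$
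\end{lemma}
\begin{proof}
Write $G=gT^j\prod_iG_i$ with $\deg(G)$ linear factors $G_i$ of Gauss norm one. Then $v(g)=v(G)$, and the term indexed by $t$ is at most $\sum_iv_c(G_i(t))$. Let $\alpha$ be the root of $G_i$. If $|\alpha|\ne1$, then $|G_i(t)|=1$ for all $t$. Otherwise $|G_i(t)|=|t-\alpha|$. Choose an $M$-th root of unity $t_0$ closest to $\alpha$. Then $|t-t_0|\le|t-\alpha|$ for every $t$, so
$$\sum_tv_c(t-\alpha)\le c+\sum_{t\ne t_0}v(t-t_0)=c+v(M)\le c+\log M.\qedhere$$
\end{proof}

\section{Multivariate case}\label{sec:multi}
\subsection{The uniform estimate}
Put $\psi_c(\lambda)=\lambda^{-1}(c+\log2\lambda)\log\log16\lambda$. Note that $\psi_c(\lambda)\ll\psi_c(\delta)$ for $\lambda\ge\delta\ge1$.

\begin{lemma}\label{lem:step}
Let $L\subseteq\Z^n$ have rank $r\ge1$. Let $F$ be a Laurent polynomial over $K$ with $v(F)=0$ and support in $L$. Let $\zeta\in\Gm^n(K)$ be torsion, and let $\lambda$ be the last minimum of $\Lambda_\zeta\cap L$. There is a nonzero linear form $\ell:L\to\Z$ such that, if $F_j$ is the subsum of $F$ on $\{\ell=j\}$, then
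$$\Av_av_c(F(\zeta^a))\le\Av_a\min_jv_c(F_j(\zeta^a))+O_n(\deg(F)\psi_c(\lambda)).$$
\end{lemma}
\begin{proof}
Put $\Lambda=\Lambda_\zeta\cap L$ and $\Gamma=\mathrm{Hom}(L/\Lambda,K^*)$. The restrictions of the $\zeta^a$ to $L$ are uniformly distributed over the generators of $\Gamma$. Its order is $N'=\det\Lambda/\det L\ll_n\lambda^r$.

The last coordinate with respect to a reduced basis of $\Lambda$ maps $L$ onto $M^{-1}\Z$ for some divisor $M$ of $N'$. Let $\ell$ be $M$ times this coordinate. By \eqref{eq:red} we have $|\ell(u)|\ll_nM|u|/\lambda$. The characters $t^\ell:u\mapsto t^{\ell(u)}$ with $t^M=1$ form a subgroup of $\Gamma$ of order $M$.

For $y\in\Gamma$ let $G_y=\sum_jF_j(y)T^j$. Then $F(yt^\ell)=G_y(t)$ and $\deg(G_y)\ll_n\deg(F)M/\lambda$. The function $v_c(G_y)=\min_jv_c(F_j(y))$ is constant on the cosets of our subgroup. Applying Lemma \ref{lem:uni} to each coset on which $G_y\ne0$ gives
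$$\sum_{y\in\Gamma}\Big(v_c(F(y))-\min_jv_c(F_j(y))\Big)\ll_n\frac{N'\deg(F)(c+\log N')}{\lambda}.$$
All terms are nonnegative, so we may restrict the sum to generators and divide by $\varphi(N')$.
\end{proof}

If $|F|_p=1$ and $c\ge c(F)$, then
\begin{equation}\label{eq:trunc}
\Delta(F,\zeta,\Sigma)\le\frac{\#G_\zeta}{\#\Sigma}\Av_av_c(F(\zeta^a)),
\end{equation}
with equality for $\Sigma=G_\zeta$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:unif}]
Assume $|F|_p=1$ and take $c=c(F)$. Apply Lemma \ref{lem:step} with $L=\Z^n$, and keep one $F_j$ of Gauss norm one. After multiplication by a monomial it is supported in $\ker\ell$, and we repeat the step with this lattice. After $n$ steps a constant of absolute value one remains. At each step $\lambda\ge\delta(\zeta)$. Hence $\Av_av_c(F(\zeta^a))\ll_n\deg(F)\psi_c(\delta(\zeta))$, and \eqref{eq:trunc} applies.
\end{proof}

\subsection{Hypersurfaces and isogenies}
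Until the end of Section \ref{sec:char} we work over $k$. Let $V\subset\Gm^n$ be an irreducible hypersurface with irreducible equation $f$ and Newton polytope $\Pi$. Its stabilizer is the group of $t\in\Gm^n(k)$ with $tV=V$.

\begin{lemma}\label{lem:isog}
Let $A$ be a nonsingular integer matrix.
\begin{enumerate}
\item We have $A\,\Pi(V^A)\equiv m\Pi$ for an integer $1\le m\le|\det A|$.
\item An irreducible hypersurface $W$ with $W^A=V^A$ is a translate of $V$. The stabilizer of $V^A$ is the image of the stabilizer of $V$.
\item Let $V$ have trivial stabilizer, and let $a_0$ be the prime-to-$p$ part of an integer $a\ge1$. Then $\Pi(V^a)\equiv a_0^{n-1}\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $V^A$ is the union of the translates of $V$ by the kernel of the isogeny. This gives the second claim. An irreducible equation $f_A$ of $V^A$ divides the norm of $f$ under the isogeny. So $f_A(X^A)$ is a unit times a product of at most $|\det A|$ translates of $f$, which gives the first claim. For $A=a_0$ the isogeny is \'etale, so with trivial stabilizer there are exactly $a_0^n$ factors. Finally, $V^p$ is defined by raising the coefficients of $f$ to the $p$-th power, which does not change $\Pi$.
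\end{proof}

We call $V$ \emph{full} if $\dim\Pi=n$. In this case the group $\mathcal G(V)=\{\theta\in\mathrm{GL}_n(\Q):\theta\Pi\equiv\Pi\}$ is finite.

\begin{definition}
A full hypersurface $V$ is \emph{normalised} if the following hold.
\begin{enumerate}
\item[(a)] Its stabilizer is trivial and $\mathcal G(V)\subseteq\mathrm{GL}_n(\Z)$.
\item[(b)] If $q$ is a power of $p$, $\theta\in\mathcal G(V)$ and $V^q$ is a translate of $V^\theta$, then $V^q=V^\theta$.
\item[(c)] The last coordinate is injective on $\Supp(f)$, and $f$ does not divide $g=X_n\,\partial f/\partial X_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:norm}
Every full hypersurface has a normalised image under an isogeny. Condition (c) alone can be achieved by an automorphism of $\Gm^n$.
\end{lemma}
\begin{proof}
Let the columns of $A$ be a basis of the lattice generated by the differences of vertices of $\Pi$. This lattice is stable under $\mathcal G(V)$, and $t^A=1$ for every $t$ in the stabilizer. By Lemma \ref{lem:isog}, $V^A$ satisfies (a).

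Now assume (a). Since $V$ is defined over a finite field, there are only finitely many sets $V^q$. So only finitely many $t$ occur in equations $V^q=tV^\theta$ with $\theta\in\mathcal G(V)$. Choose $r\ge1$ with $t^r=1$ for all of them. By Lemma \ref{lem:isog}, $V^r$ satisfies (a) and (b).

Since $f$ is not a monomial times a $p$-th power, some difference $u$ of elements of $\Supp(f)$ is not in $p\Z^n$. Choose a primitive linear form which is injective on $\Supp(f)$ and is prime to $p$ at $u$, and make it the last coordinate. This preserves (a) and (b). Now $g$ is supported in $\Supp(f)$ and is not a scalar multiple of $f$. Comparing Newton polytopes shows that $f\nmid g$.
\end{proof}

Let $n\ge2$, and let $V$ be full and satisfy (c). Let $\cK=k(V)$, and let $x=(x_1,\dots,x_n)$ be the coordinate functions on $V$. The field $\cK$ is a finite separable extension of the rational function field $\cK_0=k(x_1,\dots,x_{n-1})$. Let $\cL(D)\subset k[V]$ be the span of the $x^u$ with $|u|\le D$, and fix $d\ge1$ with $|u|\le d$ on $\Supp(f)$. Subtracting the multiples of $f$ shows that $\dim\cL(D)\ll_VD^{n-1}$ for $D\ge1$.

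The prime divisors of $\mathbb P^{n-1}$, weighted by their degrees, give $\cK_0$ a product formula. Let $h$ be the associated height on $\overline{\cK_0}$; see \cite[Chapter 1]{BG}. For a nonzero polynomial $S$, let $h(S)\ge0$ be the projective height of its coefficients. We use the following standard facts.
\begin{itemize}
\item The height is Galois invariant, and $h(S_1S_2)=h(S_1)+h(S_2)$ by the Gauss lemma.
\item If the coefficients of $S$ are coprime elements of $k[x_1,\dots,x_{n-1}]$, then $h(S)$ is their largest degree. If they lie in $\cL(D)$, then $h(S)\ll_VD$.
\item A nonzero resultant of $S_1$ and $S_2$ has height at most $\deg(S_2)h(S_1)+\deg(S_1)h(S_2)$.
\item For a fixed place $\nu$ of $\cK$ and a ratio $z$ of nonzero coefficients of $S$, we have $|\nu(z)|\ll_\nu h(S)$.
\end{itemize}
As $V$ is full and $n\ge2$, no $x^u$ with $u\ne0$ is constant. Hence we can fix $\Z$-valued places $\nu_1,\dots,\nu_n$ of $\cK$ such that the matrix
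$$P=(\nu_i(x_j))_{i,j}$$
is nonsingular.

\subsection{An auxiliary function}
In this subsection and the next, $n\ge2$ and $V$ is normalised. Implied constants may depend on $V$, and so on $n$ and $p$. Let $\eta\in\Gm^n(k)$ have order $N$, which is prime to $p$. Put $\Gamma=\langle\eta\rangle$, $\Lambda=\Lambda_\eta$, $\lambda_i=\lambda_i(\eta)$ and $\delta=\lambda_1$. Let $b$ be the matrix whose columns $b_i$ are a reduced basis of $\Lambda$.

\begin{lemma}\label{lem:bez}
Let $D\ge1$ and $\Phi\in\cL(D)\setminus\{0\}$. The number of zeros of $\Phi$ in $V\cap\Gamma$ is $O(D\lambda_n^{n-2})$, even if each smooth point of $V$ is counted with the order of vanishing of $\Phi$.
\end{lemma}
\begin{proof}
The common zero set of the $X^{b_i}-1$ is the finite set $\Gamma$. So $n-2$ general linear combinations of them cut the scheme $\{f=\Phi=0\}$ down to a finite scheme. By B\'ezout's inequality its length is $O(D\lambda_n^{n-2})$. It contains all the zeros in question. At a smooth point of $V$, its local ring is the quotient by $\Phi$ of a one-dimensional quotient of the local ring of $V$. Hence its length there is at least the order of $\Phi$.
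\end{proof}

\begin{lemma}\label{lem:stepanov}
Let $m\le\delta$ be an integer which is large in terms of $V$, and put $M=m^n$. Then either $\#(V\cap\Gamma)\ll\lambda_n^{n-1}/m$, or there is a nonzero $R\in\cK[U_1,\dots,U_n]$ with coefficients in $\cL(M)$, of degree less than $M$ in each variable, such that $R(x^b)=0$.
\end{lemma}
\begin{proof}
We first bound Taylor coefficients. Let $t=(t_1,\dots,t_{n-1})$, and let $\|\beta\|$ be the sum of the entries of a multiindex $\beta$. Expand
$$f\big(x_1(1+t_1),\dots,x_{n-1}(1+t_{n-1}),x_n(1+\tau)\big)=\sum_{\beta,j}f_{\beta,j}t^\beta\tau^j.$$
Here $f_{\beta,j}\in\cL(d)$, $f_{0,0}=0$ and $f_{0,1}=g\neq0$. So there is a unique series $\tau(t)$ over $k[V][1/g]$, without constant term, for which the expansion vanishes. With $t=g^2t'$ and $\tau=g\tau'$ the equation becomes
$$\tau'=-\sum_{2\|\beta\|+j\ge2}f_{\beta,j}\,g^{2\|\beta\|+j-2}\,t'^\beta\tau'^j.$$
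By induction, the coefficient of $t'^\beta$ in $\tau'$ lies in $\cL(d(2\|\beta\|-1))$. It follows that for every $w\in\Z^n$ we have
$$(1+\tau)^{w_n}\prod_{i<n}(1+t_i)^{w_i}=\sum_\beta g^{-2\|\beta\|}H_{w,\beta}\,t^\beta,\qquad H_{w,\beta}\in\cL(2d\|\beta\|).$$
At a point $y\in V$ with $g(y)\ne0$, the $t_i=x_i/y_i-1$ are local parameters. The Taylor coefficients of $x^w$ at $y$ are $y^wg(y)^{-2\|\beta\|}H_{w,\beta}(y)$.

Let $B=C_1m^{n-1}$ for a large integer $C_1=C_1(V)$. We may assume $B\le M$. Consider
$$R=\sum_{e,\alpha}c_{e,\alpha}x^eU^\alpha,\qquad e\in\{0,\dots,M-1\}^{n-1}\times\{0\},\quad\alpha\in\{0,\dots,B-1\}^n,$$
with $C_1^nM^{2n-2}$ unknowns $c_{e,\alpha}\in k$. We impose the conditions
$$\sum_{e,\alpha}c_{e,\alpha}x^eH_{e+b\alpha,\beta}=0\quad\text{in }\cL((2d+1)M),\qquad\|\beta\|<M.$$
These are $O(M^{2n-2})$ linear equations, with a constant independent of $C_1$. So there is a nontrivial solution. It gives $R\ne0$, since $x_1,\dots,x_{n-1}$ are algebraically independent.

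For $y\in\Gamma$ we have $y^{e+b\alpha}=y^e$. Hence $\Phi=R(x^b)$ vanishes to order at least $M$ at each $y\in V\cap\Gamma$ with $g(y)\ne0$. If $\Phi\ne0$, then Lemma \ref{lem:bez}, applied to $g$ and to $\Phi$, gives
$$\#(V\cap\Gamma)\ll\lambda_n^{n-2}+\frac{(M+B\lambda_n)\lambda_n^{n-2}}M\ll\frac{\lambda_n^{n-1}}m.\qedhere$$
\end{proof}

\subsection{Frobenius descent}
We first show that a relation of small height has a Newton polytope of full dimension.

\begin{lemma}\label{lem:rigid}
There is $C_0=C_0(V)$ with the following property. Let $w$ be an integer $n\times n$ matrix and let $S\in\cK[U_1,\dots,U_n]\setminus\{0\}$ satisfy $S(x^w)=0$. If $|w\alpha|>C_0(h(S)+1)$ for all $\alpha\in\Z^n\setminus\{0\}$, then $\dim\Pi(S)=n$.
\end{lemma}
\begin{proof}
Let $S'$ be the norm of $S$ to $\cK_0[U]$, scaled to have coprime coefficients in $k[x_1,\dots,x_{n-1}]$. These have degree at most $H=[\cK:\cK_0]h(S)$, and $\Pi(S')=[\cK:\cK_0]\Pi(S)$. Substitute $X_i$ for $x_i$ and $X^w$ for $U$ in $S'$. We obtain a Laurent polynomial $\Psi$ whose exponents have the form $e+w\alpha$, with $e\in[0,H]^{n-1}\times\{0\}$ and $\alpha\in\Supp(S')$. If $C_0$ is large, different pairs $(e,\alpha)$ give different exponents, so $\Psi\ne0$.

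Since $S$ divides $S'$, the polynomial $\Psi$ vanishes on $V$. Thus $\Pi$ is a Minkowski summand of $\Pi(\Psi)$, and every edge of $\Pi$ is parallel to an edge of $\Pi(\Psi)$. Choose edges of $\Pi$ with linearly independent directions $z_1,\dots,z_n$. We obtain nonzero vectors $e_i+w\alpha_i\in\mathbb Rz_i$, where $\alpha_i$ is a difference of elements of $\Supp(S')$, $|e_i|\le H$, and the last coordinate of $e_i$ is zero.

By (c) the last coordinate of $z_i$ is nonzero, so $\alpha_i\ne0$. Hence $|e_i|/|w\alpha_i|\le[\cK:\cK_0]/C_0$. For large $C_0$ the direction of $w\alpha_i$ is therefore so close to that of $\pm z_i$ that the $w\alpha_i$ are linearly independent. So are the $\alpha_i$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $M$ be large in terms of $V$, with $M^3\le\delta$, and suppose that $R$ as in Lemma \ref{lem:stepanov} exists. Let $Q$ be the largest power of $p$ with $Q\le\delta/M^3$. There are integer $n\times n$ matrices $E,E'$ with $|E|\ll M^4\lambda_n/\delta$ and $|E'|\ll M$ such that the columns of $QE-E'$ are linearly independent elements of $\Lambda$.
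\end{lemma}
\begin{proof}
We use Cartier operators on $V$ in the form going back to Fedder \cite{Fed}. For a Laurent polynomial $G$ there is a unique expansion
$$f^{Q-1}G=\sum_{r\in\{0,\dots,Q-1\}^n}X^r\,\mathcal C_r(G)^Q.$$
By uniqueness, $f$ divides all $\mathcal C_r(G)$ if and only if $f$ divides $G$. So the $\mathcal C_r$ induce additive maps $k[V]\to k[V]$ whose kernels intersect in zero. They send $\cL(D)$ into $\cL(D/Q+d+1)$. They satisfy $\mathcal C_r(z^Qy)=z\,\mathcal C_r(y)$, and we extend them to $\cK$ by this rule. Let $\cK^Q$ be the subfield of $Q$-th powers. The $\cK^Q$-linear forms $y\mapsto\mathcal C_r(y)^Q$ have no common kernel, so they span the dual of the finite-dimensional $\cK^Q$-vector space $\cK$.

Write $b=b'+Qw$, where the entries of $b'$ lie in $[0,Q)$. By \eqref{eq:red} we have $|w\alpha|\gg M^3$ for all $\alpha\in\Z^n\setminus\{0\}$. Write $R(x^{b'}U)=\sum_\alpha y_\alpha U^\alpha$, so that $y_\alpha\in\cL(M+nMQ)$ and $\sum_\alpha y_\alpha(x^{w\alpha})^Q=0$. The polynomials
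$$R_r=\sum_\alpha\mathcal C_r(y_\alpha)U^\alpha$$
all vanish at $x^w$. They are not all zero, and the nonzero ones have degree and height $O(M)$. Let $S=\sum_\alpha s_\alpha U^\alpha$ be an irreducible factor of a nonzero $R_r$ with $S(x^w)=0$. Then $h(S)\ll M$, and Lemma \ref{lem:rigid} gives $\dim\Pi(S)=n$.

We claim that $S$ divides every $R_r$. Otherwise some resultant $\mathrm{Res}_{U_n}(S,R_r)$ is nonzero. It vanishes at $x^w$, has height $O(M^2)$ and does not involve $U_n$. This contradicts Lemma \ref{lem:rigid} for large $M$.

Consequently $S^{(Q)}=\sum_\alpha s_\alpha^QU^\alpha$ divides each polynomial obtained by applying a $\cK^Q$-linear form to the coefficients of $R(x^{b'}U)$. Expanding in a basis of $\cK$ over $\cK^Q$ shows that $S^{(Q)}$ divides $R(x^{b'}U)$. Therefore $\sum_\alpha s_\alpha^Qx^{-b'\alpha}U^\alpha$ divides $R$, and so it has height $O(M)$.

Let $\alpha,\alpha'\in\Supp(S)$ and put $z=(s_\alpha/s_{\alpha'})^Qx^{-b'(\alpha-\alpha')}$. Then $|\nu_i(z)|\ll M$ for all $i$, and $zx^{b(\alpha-\alpha')}$ is a $Q$-th power. Thus $Pb(\alpha-\alpha')\in Q\Z^n+O(M)$. Multiplying by the adjugate of $P$ gives
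$$\det(P)\,b(\alpha-\alpha')=Qe-e'$$
with integer vectors satisfying $|e'|\ll M$ and $|e|\ll M\lambda_n/Q\ll M^4\lambda_n/\delta$. Since $\dim\Pi(S)=n$, we can choose $n$ linearly independent differences $\alpha-\alpha'$.
\end{proof}

We can now describe the groups with many points on $V$.

\begin{theorem}\label{thm:struct}
There is $\epsilon=\epsilon(n)\in(0,1/10)$ with the following property. Suppose that $\delta$ is large in terms of $V$, that $\lambda_n\le\delta^{1+\epsilon}$, and that $\#(V\cap\Gamma)\ge\delta^{n-1-\epsilon}$. Then there are $\theta\in\mathcal G(V)$ and a power $q$ of $p$ with $1<q\le\delta^{1+1/(4n)}$ such that $V^q=V^\theta$. Moreover, all but at most $\delta^{n-3/2}$ points $y\in V\cap\Gamma$ satisfy $y^q=y^\theta$.
\end{theorem}
\begin{proof}
Call a quantity \emph{small} if it is $O(\delta^{C\epsilon})$ with $C$ depending only on $n$. We take $\epsilon$ small in terms of the finitely many such $C$ which occur. For $m=\lceil\delta^{(n+1)\epsilon}\rceil$ we have $\lambda_n^{n-1}/m\le\delta^{n-1-2\epsilon}$, so the first alternative of Lemma \ref{lem:stepanov} is excluded. Lemma \ref{lem:descent} gives small matrices $E,E'$ and a power $Q\le\delta$ of $p$, with $\delta/Q$ small, such that
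\begin{equation}\label{eq:EE}
y^{QE}=y^{E'}\quad\text{for all }y\in\Gamma.
\end{equation}

Both matrices are nonsingular. Indeed, a singular one would have a small integer vector $u\ne0$ in its kernel. If $Eu=0$, then $E'u\in\Lambda$. If $E'u=0$, then $QEu\in\Lambda$, and so $Eu\in\Lambda$ because $p\nmid N$. A small element of $\Lambda$ is zero. In both cases $(QE-E')u=0$, which is impossible.

By Lemma \ref{lem:isog}, the hypersurface $V^{QE}=(V^Q)^E$ has an equation $G$ with small exponents. By \eqref{eq:EE}, $G(x^{E'})$ vanishes on $V\cap\Gamma$. Lemma \ref{lem:bez} and the size of $V\cap\Gamma$ force $G(x^{E'})=0$. Hence $V^{E'}=V^{QE}$.

Apply the first part of Lemma \ref{lem:isog} to both sides. It shows that $E'E^{-1}\Pi\equiv(a/a')\Pi$ for small coprime integers $a,a'\ge1$. Thus $a'E'=a\theta E$ with $\theta\in\mathcal G(V)$. It follows that $V^{a\theta E}=V^{a'QE}$, so $V^{a\theta}$ is a translate of $V^{a'Q}$. By the third part of Lemma \ref{lem:isog} and $n\ge2$, the integers $a$ and $a'$ have the same prime-to-$p$ part. Being coprime, they are powers of $p$.

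Put $q=Qa'/a$. This is a power of $p$ with $1<q\le\delta^{1+1/(4n)}$. The hypersurface $V^q$ is a translate of $V^\theta$, so $V^q=V^\theta$ by (b).

For $y\in\Gamma$ put $t=y^{q-\theta}$. By \eqref{eq:EE} we have $t^{aE}=1$, and so $t^E=1$. This leaves a small number of possibilities for $t$. If $y\in V$, then $ty^\theta=y^q\in V^\theta$, so $y$ is a zero of $f(t^{\theta^{-1}}x)$. For $t\ne1$ this function is nonzero on $V$, because the stabilizer is trivial. By Lemma \ref{lem:bez} each $t\ne1$ accounts for $O(\lambda_n^{n-2})$ points. Their total number is at most $\delta^{n-3/2}$.
\end{proof}

\subsection{Character sums}\label{sec:char}
\begin{lemma}\label{lem:char}
Let $n\ge2$, and let $V$ be full and satisfy (c). Suppose that $V^q=V^\theta$, where $q>1$ is a power of $p$ and $\theta\in\mathrm{GL}_n(\Z)$ has finite order. Put $\cT=\{y\in\Gm^n(k):y^q=y^\theta\}$. Then $\#\cT=|\det(q-\theta)|\asymp_nq^n$ and $\#(V\cap\cT)=q^{n-1}+O_V(q^{n-3/2})$. For every character $\chi$ of $\cT$ whose order does not divide $\det P$, we have
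$$\sum_{y\in V\cap\cT}\chi(y)\ll_Vq^{n-3/2}.$$
\end{lemma}
\begin{proof}
The map $y\mapsto y^{q\theta^{-1}}$ is the Frobenius endomorphism of a form of $\Gm^n$ over $\mathbb F_q$. Its group of rational points is $\cT$, and $V$ is defined over $\mathbb F_q$ for this structure. The Lang isogeny is separable of degree $|\det(q-\theta)|$. It attaches to $\chi$ a rank one $l$-adic sheaf $\mathcal F_\chi$, pure of weight zero, with trace function $\chi$.

Let $m$ be the order of $\chi$. The Lang cover is geometrically connected. So over $k$ the sheaf $\mathcal F_\chi$ comes from a faithful character of a Kummer cover $Y^m=X^u$, where $u$ has order $m$ in $(\Z/m\Z)^n$. Suppose that $\mathcal F_\chi$ is geometrically trivial on the smooth locus of $V$. Then $x^u$ is an $m$-th power in $\cK$. Hence $Pu\equiv0\bmod m$, and so $m\mid\det P$. Therefore $H_c^{2n-2}(V_k,\mathcal F_\chi)=0$ if $m\nmid\det P$. For $\chi=1$ this group is one-dimensional and contributes $q^{n-1}$.

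By Deligne \cite[Th\'eor\`eme 3.3.1]{Del}, the eigenvalues of Frobenius on $H^i_c$ have modulus at most $q^{i/2}$. Over $k$ our sheaf is a tensor product of Kummer sheaves in the coordinates. For such sheaves, Katz \cite[Theorem 12]{Kat} bounds $\sum_i\dim H^i_c(V_k,\mathcal F_\chi)$ in terms of $n$ and $\deg(f)$ alone. The trace formula now gives both estimates.
\end{proof}

Let $\Gamma\subseteq\cT$ be a cyclic subgroup of order $N$. The indicator function of its set of generators is $\sum_{e\mid N}\mu(e)\mathbf 1_{\Gamma^e}$, where $\Gamma^e$ is the subgroup of $e$-th powers. The Fourier coefficients of the indicator function of a subgroup are nonnegative and sum to one. So the Fourier expansion $\sum_\chi a_\chi\chi$ of our function satisfies
\begin{equation}\label{eq:four}
|a_\chi|\le a_1=\frac{\varphi(N)}{\#\cT},\qquad\sum_\chi|a_\chi|\le2^{\omega(N)}.
\end{equation}

\begin{lemma}\label{lem:round}
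Let $n\ge2$, let $V$ be normalised, and let $\epsilon$ be as in Theorem \ref{thm:struct}. Suppose that $\lambda_n(\eta)\le\delta^{1+\epsilon}$, where $\delta=\delta(\eta)$. Then $\rho(V,\eta)\ll_V\delta^{-1}$. If $V$ is not symmetric, then $\rho(V,\eta)\ll_V\delta^{-1-\epsilon/2}$.
\end{lemma}
\begin{proof}
We may assume that $\delta$ is large. By \eqref{eq:red} we have $\delta^n\ll N\ll\delta^{2n}$, so $\varphi(N)\gg\delta^{n-\epsilon/2}$. If fewer than $\delta^{n-1-\epsilon}$ generators of $\Gamma=\langle\eta\rangle$ lie on $V$, both bounds hold. Otherwise Theorem \ref{thm:struct} applies, and some generator satisfies $y^q=y^\theta$. Thus $\Gamma\subseteq\cT$. The columns of $q-\theta$ then lie in $\Lambda_\eta$, so $\delta\ll q$.

Suppose that $\theta$ has a repeated eigenvalue. As $\theta$ has finite order, its minimal polynomial has degree at most $n-1$. The value of this polynomial at $q$ annihilates $\cT$. This gives $\delta^n\ll N\ll q^{n-1}\le\delta^{n-3/4}$, which is impossible. So $V$ is symmetric, and only the first bound remains to be proved.

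At most $|\det P|^n$ characters of $\cT$ have order dividing $\det P$. By Lemma \ref{lem:char} and \eqref{eq:four}, the number of generators of $\Gamma$ on $V$ is
$$\ll\frac{\varphi(N)}{q^n}\,q^{n-1}+2^{\omega(N)}q^{n-3/2}\ll\frac{\varphi(N)}\delta+2^{\omega(N)}\delta^{n-5/4}\ll\frac{\varphi(N)}\delta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
We use induction on $n$, and we may assume that $Z=V$ is an irreducible hypersurface. If $n=1$, then $V$ is a point, and $\rho(V,\eta)=0$ once $\delta(\eta)=N$ is large.

Let $n\ge2$. By \eqref{eq:funct} and induction, the theorem holds for the zero set of any nonzero Laurent polynomial whose Newton polytope has dimension less than $n$. So let $V$ be full. For an isogeny $\pi$ we have $\rho(V,\eta)\le\rho(\pi(V),\pi(\eta))$. By Lemma \ref{lem:norm} and \eqref{eq:funct} we may therefore assume that $V$ is normalised.

If $\lambda_n\le\delta^{1+\epsilon}$, we apply Lemma \ref{lem:round}. Otherwise we apply Lemma \ref{lem:step} with $K=k$ and $c=1$, so that $v_c$ is the indicator function of zero. It gives
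$$\rho(V,\eta)\le\rho(\{f_j=0\},\eta)+O(\psi_1(\lambda_n))$$
for a nonzero subsum $f_j$ of $f$ with $\dim\Pi(f_j)<n$. There are only finitely many subsums, so the first term is $O(1/\delta)$. The second is $O(\lambda_n^{-1/(1+\epsilon)})=O(1/\delta)$.
\end{proof}

\subsection{Main theorem}
We return to $\Cp$. Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\Q_p$. For a nonzero Laurent polynomial $f$ over $k$, choose a lift $\tilde f$ with coefficients in $\mathcal O$. For a torsion point $\zeta\in\Gm^n(\Cp)$ put
$$I(f,\zeta)=\Av_a\min\{1,v(\tilde f(\zeta^a))/\log p\}.$$
Two lifts differ by a multiple of $p$, so this does not depend on the lift. Consequently
\begin{equation}\label{eq:sub}
I(f_1,\zeta)\le I(f_1f_2,\zeta)\le I(f_1,\zeta)+I(f_2,\zeta).
\end{equation}
Let $|F|_p=1$, let $f$ be the reduction of $F$, and put $c=c(F)+1$. If $0<c'\le v(F-\tilde f)$, then $v_{c'}\circ F$ and $v_{c'}\circ\tilde f$ agree on torsion points. Truncations of $v$ at two fixed positive levels are comparable on the valuation ring. Hence
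\begin{equation}\label{eq:comp}
\Av_av_c(F(\zeta^a))\asymp_FI(f,\zeta).
\end{equation}

Write $\zeta=\eta\xi$, where $\eta$ has order prime to $p$ and $\xi$ has order $p^s$. We identify $\eta$ with its reduction, which satisfies the same multiplicative relations. For $0\le j\le s$, call $u,u'\in\Supp(f)$ \emph{$j$-equivalent} if $\xi^{p^j(u-u')}=1$. Let $Z_j$ be the common zero set of the subsums of $f$ over the $j$-equivalence classes. The partition into classes becomes coarser as $j$ grows, so $Z_0\subseteq\dots\subseteq Z_s=\{f=0\}$. Let $J$ consist of $0$ and the indices at which the partition changes. Then $\#J\le\#\Supp(f)$.

\begin{lemma}\label{lem:wild}
We have $I(f,\zeta)\le2p\sum_{j\in J}p^{-j}\rho(Z_j,\eta)$.
\end{lemma}
\begin{proof}
If $s=0$, then $I(f,\zeta)=\rho(Z_0,\eta)$. Let $s\ge1$, and write $\xi=(\xi_0^{w_1},\dots,\xi_0^{w_n})$ with $\xi_0$ of order $p^s$. Fix $a$. The element $\xi_0^a-1$ is a uniformizer of $\mathcal O[\xi_0]$, and $t\mapsto\xi_0^a$ identifies $\mathcal O[\xi_0]/(p)$ with $k[t]/(t-1)^{\varphi(p^s)}$. Let $e$ be the order at $t=1$ of $f(\eta_1^at^{w_1},\dots,\eta_n^at^{w_n})$. Then the term indexed by $a$ in $I(f,\zeta)$ equals $\min\{1,e/\varphi(p^s)\}$.

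Reduce this Laurent polynomial in $t$ modulo $(t-1)^{p^{s-j}}=t^{p^{s-j}}-1$. Two of its monomials merge exactly when the corresponding exponents of $f$ are $j$-equivalent. Thus $e\ge p^{s-j}$ if and only if $\eta^a\in Z_j$.

So the term is zero if $\eta^a\notin Z_s$, and it is at most one if $\eta^a\in Z_0$. If $\eta^a\in Z_j\setminus Z_{j-1}$, then $j\in J$ and the term is at most $p^{s-j+1}/\varphi(p^s)\le2p^{1-j}$.
\end{proof}

Suppose that $Z_j\neq\emptyset$. Then no class is a single point, so the differences of $j$-equivalent exponents generate a nonzero lattice. A basis of it defines a surjective homomorphism $\pi_j:\Gm^n\to\Gm^{r_j}$ with
\begin{equation}\label{eq:pij}
\pi_j(\xi)^{p^j}=1,\qquad Z_j=\pi_j^{-1}(Z_j'),
\end{equation}
where $Z_j'$ is a proper closed subset. We choose $\pi_j$ in terms of the partition alone. Then the pairs $(\pi_j,Z_j')$ lie in a finite set which depends only on $f$.

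\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $|F|_p=1$. By \eqref{eq:funct} and \eqref{eq:pij} we have $\delta(\zeta)\ll_f\delta(\pi_j(\zeta))\le p^j\delta(\pi_j(\eta))$. Theorem \ref{thm:tame} gives
$$p^{-j}\rho(Z_j,\eta)=p^{-j}\rho(Z_j',\pi_j(\eta))\ll_f\frac1{p^j\delta(\pi_j(\eta))}\ll_f\frac1{\delta(\zeta)}.$$
By Lemma \ref{lem:wild} we get $I(f,\zeta)\ll_f1/\delta(\zeta)$. We conclude with \eqref{eq:comp} and \eqref{eq:trunc}.
\end{proof}

\section{Optimality}\label{sec:opt}
Given a torsion point of order $N$, we can append coordinates whose orders are distinct primes larger than $N$. This does not change $\delta$. Therefore examples in fewer variables give examples in $n$ variables.

\subsection{The uniform estimate is sharp}
\begin{proof}[Proof of the converse in Theorem \ref{thm:unif}]
We may assume $n=1$. Let $m$ be the product of the primes $l\ne p$ up to a large bound, and let $m\le p^s<pm$. Then $N=p^sm$ satisfies $N/\varphi(N)\gg_p\log\log N$ by Mertens' theorem. Let $\zeta=\eta\xi$, where $\eta$ has order $m$ and $\xi$ has order $p^s$. For $m$ large, $(\Z/m\Z)^*$ has a subgroup of index $I_0$ containing $D$ distinct elements $a_1,\dots,a_D$. Let $\Sigma$ be its preimage in $G_\zeta$. Choose $\varpi\in\Cp$ with $v(\varpi)=c$ and put
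$$F=\prod_{i=1}^D\big(X-\eta^{a_i}\xi(1+\varpi)\big).$$
At a root of unity at most one factor has positive valuation. The difference of two distinct roots of unity has valuation at most $\log p<c$. Hence $F$ vanishes at no root of unity, and $c(F)=c$.

Let $\phi$ be the $p^s$-th cyclotomic polynomial. The values of $v\circ F$ at the conjugates of $\zeta$ with prime-to-$p$ part $\eta^{a_i}$ add up to
$$c+v(\phi'(\xi))=c+\Big(s-\frac1{p-1}\Big)\log p\ge c+\frac14\log N.$$
Thus $\Delta(F,\zeta,\Sigma)\ge I_0D(c+\frac14\log N)/\varphi(N)$, and $\delta(\zeta)=N$.
\end{proof}

\subsection{Symmetric hypersurfaces}
By \eqref{eq:trunc} and \eqref{eq:comp} we have $\Delta(F,\zeta)\asymp_FI(f,\zeta)$. By \eqref{eq:sub} it suffices to prove the two estimates of Theorem \ref{thm:gap} for $I(f,\zeta)$ with $f$ irreducible. Let $V=\{f=0\}$.

\begin{proof}[Proof of the first part of Theorem \ref{thm:gap}]
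The upper bound is Theorem \ref{thm:main}. Let $\pi,W,\theta$ and $q=q_1$ be as in Definition \ref{def:sym}. After a change of coordinates, $\pi$ is a projection followed by an isogeny, and $V$ is a preimage under the projection. So we may assume that $r=n$. Then $\pi(V)=W$.

If $n=1$, then $V=\{\eta\}$. For $\zeta=\eta\xi$, with $\xi$ of order $p^s$, we have $I(f,\zeta)\ge1/\varphi(N)\ge1/\delta(\zeta)$. We let $s\to\infty$.

Let $n\ge2$. Choose coordinates in which $W$ satisfies (c), and let $P$ be the matrix attached to $W$. Let $D_0$ be the product of $\det P$ and the discriminant of the characteristic polynomial of $\theta$. Choose a power $q_0>1$ of $p$ such that $W^{q_0}=W$ and $q_0\equiv1$ modulo the prime-to-$p$ part of $D_0\det(q_1-\theta)$. We take $q=q_1q_0^j$ with $j\to\infty$. Then $W^q=W^\theta$.

Write $\cT=\cT_0\times\cT_1$, where $\cT_0$ is the product of the Sylow subgroups at the primes dividing $D_0$. By the congruence, $\#\cT_0$ does not depend on $j$. For a prime $l\nmid D_0$, the kernel of $q-\theta$ modulo $l$ has dimension at most one. Hence $\cT_1$ is cyclic, of order $N_1\asymp q^n$.

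Let $\mathcal Y$ be the set of elements of $\cT$ whose second component generates $\cT_1$. A nontrivial character of $\cT/\cT_0$ has order not dividing $\det P$. So Lemma \ref{lem:char}, together with \eqref{eq:four} for the group $\cT_1$ in place of $\cT$, gives
$$\#(W\cap\mathcal Y)=\frac{\varphi(N_1)}{N_1}\#(W\cap\cT)+O(2^{\omega(N_1)}q^{n-3/2})\gg\frac{\#\mathcal Y}q.$$
The set $\pi^{-1}(\mathcal Y)$ has $O(\#\mathcal Y)$ elements, and at least $\#(W\cap\mathcal Y)$ of them lie on $V$. It is a disjoint union of sets of generators of cyclic groups. Hence it contains a point $\eta$ with $\rho(V,\eta)\gg1/q$.

If $\pi(\eta)^u=1$, then $(\#\cT_0)u$ is a relation for all of $\cT$, and so it lies in $(q-\theta)\Z^n$. Therefore $\delta(\pi(\eta))\gg q$, and $\delta(\eta)\gg q$ by \eqref{eq:funct}. The lift of $\eta$ of order prime to $p$ satisfies $I(f,\eta)=\rho(V,\eta)\gg1/\delta(\eta)$.
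\end{proof}

\subsection{The remaining hypersurfaces}
\begin{lemma}\label{lem:codim}
Let $Z\subset\Gm^n(k)$ be closed of codimension at least two. Let $\zeta=\eta\xi$, where $\eta$ has order prime to $p$ and $\xi^{p^j}=1$. Then $p^{-j}\rho(Z,\eta)\ll_Z\delta(\zeta)^{-3/2}$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$, as otherwise $Z$ is empty. Let $\lambda_i=\lambda_i(\eta)$. Two independent vectors of norms $\lambda_1,\lambda_2$ in $\Lambda_\eta$ span a lattice in which the relations of $\xi$ have index at most $p^j$. By Minkowski's theorem,
\begin{equation}\label{eq:mink}
\delta(\zeta)^2\ll p^j\lambda_1\lambda_2.
\end{equation}
So it suffices to prove $\rho(Z,\eta)\ll(\lambda_1\lambda_2)^{-3/4}$.

For every $u\notin\Lambda_\eta$ with $|u|<\lambda_2$, choose a prime dividing the order of $\eta^u$. Write $\eta=\eta'\eta''$, where the order $N'$ of $\eta'$ involves only the chosen primes and the order of $\eta''$ involves none of them. The lattice $\Lambda_{\eta'}$ contains $\Lambda_\eta$ and has the same vectors of norm less than $\lambda_2$. So its minima $\lambda_i'$ satisfy $\lambda_1'=\lambda_1$ and $\lambda_2'=\lambda_2$. We chose at most $(2\lambda_2)^n$ primes, so $N'/\varphi(N')\ll\log2\lambda_2$.

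Let $b_1,\dots,b_n$ be a reduced basis of $\Lambda_{\eta'}$, and take a translate of $Z$. Intersect each component of positive dimension with the first hypersurface $X^{b_i}=1$ which does not contain it, and repeat. The indices $i$ increase strictly, and there are at most $n-2$ steps. By B\'ezout's inequality the translate contains $O(\lambda_3'\cdots\lambda_n')=O(N'/(\lambda_1\lambda_2))$ points of $\langle\eta'\rangle$. Averaging over the conjugates of $\eta''$ gives $\rho(Z,\eta)\ll\log(2\lambda_2)/(\lambda_1\lambda_2)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:gap}]
By \eqref{eq:funct} we may pass to a quotient torus and assume that the differences of elements of $\Supp(f)$ generate $\Z^n$. Then $V$ is full and still not symmetric, so $n\ge2$. Suppose that $f$ is split into at least two nonzero subsums. Their common zero set has codimension at least two: a common factor would divide the irreducible polynomial $f$, and $f$ divides no proper nonzero subsum.

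Put $\delta=\delta(\zeta)$, which we may assume large. We estimate the terms in Lemma \ref{lem:wild}. If $j<s$, then $\xi^{p^j}\ne1$, so there are at least two $j$-equivalence classes. By \eqref{eq:pij} and Lemma \ref{lem:codim}, applied to $Z_j'$ and $\pi_j(\zeta)$, the term is $O(\delta^{-3/2})$.

It remains to bound $p^{-s}\rho(V,\eta)$. Put $\lambda_i=\lambda_i(\eta)$. Lemma \ref{lem:step} gives $\rho(V,\eta)\le\rho(Z,\eta)+O(\psi_1(\lambda_n))$, where $Z$ is one of finitely many sets of codimension at least two. By Lemma \ref{lem:codim},
\begin{equation}\label{eq:last}
p^{-s}\rho(V,\eta)\ll\delta^{-3/2}+p^{-s}\psi_1(\lambda_n).
\end{equation}
Let $\epsilon'=\epsilon/10$. By \eqref{eq:mink} we have $\delta\ll p^{s/2}\lambda_n$. If $p^s\ge\delta^{\epsilon'}$ or $\lambda_n\ge\delta^{1+\epsilon'}$, then $p^s\lambda_n\gg\delta^{1+\epsilon'/2}$. In this case the right side of \eqref{eq:last} is $O(\delta^{-1-\epsilon'/4})$.

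Otherwise $\lambda_1\ge\delta/p^s\ge\delta^{1-\epsilon'}$ and $\lambda_n\le\lambda_1^{1+3\epsilon'}$. Let $\pi$ be an isogeny such that $\pi(V)$ is normalised. Then $\pi(V)$ is not symmetric, and by \eqref{eq:funct} the point $\pi(\eta)$ satisfies the hypothesis of Lemma \ref{lem:round}. Hence $\rho(V,\eta)\ll\lambda_1^{-1-\epsilon/2}\le\delta^{-1-\epsilon'}$.

Since we passed to a quotient torus, we take $\gamma$ to be the minimum of the numbers $\epsilon(r)/40$ for $2\le r\le\max\{n,2\}$, where $n$ is the original dimension.
\end{proof}

\end{document}
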